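\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\dif{{\mathrm d}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\mR{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mL{{\mathbb L}}
\def\mI{{\mathbb I}}
\def\bE{{\mathbf E}}
\def\g{{\mathbf g}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}
\def\sF{{\mathscr F}}
\def\sS{{\mathscr S}}
\def\fd{{\mathfrak d}}
\def\fn{{\mathfrak n}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\begin{document}

\title[Optimal regularity of stochastic homeomorphism flows]{Optimal Regularity of Stochastic Homeomorphism Flows of SDEs with Singular Drifts and Sobolev Diffusion Coefficients}
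\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spatial regularity of the flow of a uniformly elliptic SDE with $b,\nabla\sigma\in L^q_tL^p_x$ and $d/p+2/q\leq1$. Almost surely, the flow changes distances of size $r$ by a factor at most $\exp\{o(\log^\theta\frac1r)\}$, where $\theta=1/2$ in the whole subcritical range and $\theta=1-1/q$ on the critical line. More precisely, the logarithmic distortion is bounded by an explicit integral of the $L^q_tL^p_x$-modulus of continuity of $(b,\nabla\sigma)$, and this bound is sharp for every concave modulus. We also obtain the exact condition on this modulus for a flow of diffeomorphisms, and the optimal integrability exponent of the Jacobian.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $W$ be a $d$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\sF,P;(\sF_t))$. We study how the solution of
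\begin{equation}\label{SDE}
\dif X_t=b_t(X_t)\dif t+\sigma_t(X_t)\dif W_t,\qquad X_0=x\in\mR^d,
\end{equation}
depends on $x$. The vector field $b$ and the $d\times d$ matrix field $\sigma$ are Borel, and we assume:
\begin{enumerate}[{\bf (H1)}]
\item for some $\delta>0$ and all $t,x,\xi$, we have $\delta|\xi|^2\leq|\sigma^*_t(x)\xi|^2\leq\delta^{-1}|\xi|^2$;
\item $\g:=(b,\nabla\sigma)$ belongs to $\mL^q_p(T):=L^q(0,T;L^p(\mR^d))$ for all $T>0$, where
$$
2\leq p<\infty,\qquad 2<q<\infty,\qquad \frac dp+\frac2q\leq1.
$$
\end{enumerate}
The exponents are called critical if $d/p+2/q=1$, and subcritical otherwise.

For subcritical exponents and $\sigma=\mI$, strong well-posedness is due to Krylov and R\"ockner \cite{KR}. Zhang \cite[Theorem 1.1]{Zh} treated $\sigma$ uniformly continuous in $x$, and proved local pathwise uniqueness, the homeomorphism property and a Lipschitz strong Feller estimate. The flow is known to be H\"older continuous of every order below one and to lie in $W^{1,n}_{loc}$ for every $n<\infty$ (see \cite{FF,MNP,Zh2,XXZZ}). For critical exponents, strong solutions were constructed by R\"ockner and Zhao \cite{RZ} when $\sigma=\mI$, and by Krylov \cite{Kr2} under Morrey conditions on $b$ and $\nabla\sigma$. Recently Luo and Zhao \cite{LZ} obtained a flow of Sobolev homeomorphisms under small form bounds, which cover the critical line, with uniqueness among solutions satisfying a Krylov estimate. Flows of $C^1$-diffeomorphisms are known, for example, for H\"older or Dini continuous drifts \cite{FGP,WLW}. The purpose of this paper is to find the exact regularity of the flow under {\bf (H1)} and {\bf (H2)}.

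As in \cite{Zh}, for a stopping time $\tau$ let $\sS^\tau(x)$ be the set of continuous adapted processes on $[0,\tau)$ which satisfy $\int_0^t|b_s(X_s)|\dif s<\infty$ and \eqref{SDE} for all $t<\tau$. Put
\begin{equation}\label{theta}
\theta:=\begin{cases}1/2,& d/p+2/q<1,\\ 1-1/q,& d/p+2/q=1.\end{cases}
\end{equation}
Given $T>0$, and for a nondecreasing function $\varpi$, set
$$
\varpi_\g(r):=\sup_{|h|\leq r}\|\g(\cdot,\cdot+h)-\g\|_{\mL^q_p(T)},\qquad
\cI_\varpi(r):=\int_r^1\frac{\varpi(s)}{s\,\log^{1-\theta}(e/s)}\dif s.
$$
We measure the distortion of the flow on the ball $B_R$, down to scale $r$, by
$$
D(r):=\sup\left\{\Big|\log\frac{|X_t(x)-X_t(y)|}{|x-y|}\Big|:\ t\leq T,\ x,y\in B_R,\ |x-y|\geq r\right\}.
$$
It controls the modulus of continuity of both the flow and its inverse.

\begin{theorem}\label{Main}
Assume {\bf (H1)} and {\bf (H2)}, and let $T>0$, $R\geq1$.
\begin{enumerate}[(i)]
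\item SDE \eqref{SDE} has a strong solution $X_t(x)$, continuous in $(t,x)$. For every stopping time $\tau$, each element of $\sS^\tau(x)$ coincides a.s. with $X(x)$ on $[0,\tau)$. Almost surely, $X_t$ is a homeomorphism of $\mR^d$ for all $t\geq0$.
\item For all $r\in(0,1/2]$,
\begin{equation}\label{Dist}
\mE D(r)\leq C\big(1+\cI_{\varpi_\g}(r)\big).
\end{equation}
Moreover, almost surely,
\begin{equation}\label{Dist2}
D(r)=o\big(\log^\theta(1/r)\big)\quad\text{as }r\downarrow0.
\end{equation}
\item If $\cI_{\varpi_\g}(0)<\infty$, then a.s. $X_t$ is a $C^1$-diffeomorphism for all $t\leq T$.
\item For each $t\leq T$, a.s. $X_t$ is weakly differentiable and, for some random $c>0$,
$$
\int_{B_R}\exp\big\{c\,(\log^+|\nabla X_t(x)|)^{1/\theta}\big\}\dif x<\infty.
$$
\item For bounded Borel $\phi$, $t\in(0,T]$ and $0<r=|x-y|\leq1$,
$$
|\mE\phi(X_t(x))-\mE\phi(X_t(y))|\leq\frac{C\|\phi\|_\infty}{\sqrt t}\times
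\begin{cases}r,& d/p+2/q<1,\\ r\,e^{C\log^\theta(e/r)},& d/p+2/q=1.\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The main new assertions are (ii)--(iv). Parts (i) and (v) contain the conclusions of \cite[Theorem 1.1]{Zh} without its uniform continuity assumption. The existence of the flow in (i) also follows from \cite{LZ}; we give a proof because we need a rate of approximation. The range $d=1$, $1<p<2$, which the statement in \cite{Zh} allows, has to be excluded, since Larsen \cite{La} showed that trajectories may coalesce there. For $p>d$ and $d/p+2/q>1$, uniqueness in law may fail \cite{GG}. We do not treat the endpoints $(p,q)=(d,\infty)$ and $(\infty,2)$.

Part (iii) requires neither boundedness nor continuity of $b$ and $\nabla\sigma$. It applies, for instance, if $\g\in L^q(0,T;W^{s,p})$ for some $s>0$.
\end{remark}

Our second result shows that \eqref{Dist} is sharp, so that the jump of $\theta$ at the critical line is a real effect. A \emph{modulus} is a continuous, concave, nondecreasing function $\varpi$ on $[0,1]$ with $\varpi(0)=0$.

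\begin{theorem}\label{Sharp}
Let $d\geq1$, let $p,q$ be as in {\bf (H2)}, and let $\varpi$ be a modulus with $\cI_\varpi(0)=\infty$. There are coefficients satisfying {\bf (H1)}, {\bf (H2)} and $\varpi_\g\leq C\varpi$, numbers $R\geq1$ and $r_n\downarrow0$, and a stopping time $\tau>0$ such that a.s., for all $t\in(0,\tau]$,
\begin{equation}\label{Low}
\varliminf_{n\to\infty}\frac1{\cI_\varpi(r_n)}\sup_{x,y\in B_R,\,|x-y|\geq r_n}\log\frac{|X_t(x)-X_t(y)|}{|x-y|}>0.
\end{equation}
One can take $\sigma=\mI$. For subcritical exponents one can take time independent coefficients, either with $\sigma=\mI$ and $b$ continuous, or with $b=0$ and $\sigma\in C^1$.
\end{theorem}

\begin{corollary}
Fix $d,p,q$ as in {\bf (H2)}.
\begin{enumerate}[(a)]
\item There is no function $\eps(r)\downarrow0$ such that $D(r)=O(\eps(r)\log^\theta(1/r))$ a.s. for all coefficients satisfying {\bf (H1)} and {\bf (H2)}.
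\item For a modulus $\varpi$, all such coefficients with $\varpi_\g=O(\varpi)$ generate $C^1$-diffeomorphisms on $[0,T]$ if and only if $\cI_\varpi(0)<\infty$.
\item The exponent $1/\theta$ in Theorem \ref{Main}(iv) cannot be increased.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take a modulus $\varpi\geq\sqrt\eps$ with $\cI_\varpi(0)=\infty$, and note that $\cI_\varpi(r)\geq c\varpi(r)\log^\theta(1/r)$ for small $r$. Part (b) is immediate. If (iv) held with $\theta'<\theta$, then $\|\nabla X_t\|_{L^n(B_R)}\leq\exp\{C(\omega)n^{\theta'/(1-\theta')}\}$. By Morrey's inequality with $n\sim\log^{1-\theta'}(1/r)$, the supremum in \eqref{Low} at scale $r$ would be $O(\log^{\theta'}(1/r))$. This contradicts Theorem \ref{Sharp} for $\varpi(r)\asymp\log^{-\beta}(e/r)$ with $0<\beta<\theta-\theta'$.
\end{proof}

The rest of the paper is arranged as follows. Section 2 contains two estimates for additive functionals. The second says that, on average over the initial point, $\int\Div F(X_t)\dif t$ behaves like a martingale with bracket $\int|F|^2(X_t)\dif t$. It builds on the energy method of \cite{BFGM,LZ} and replaces Zvonkin's transformation. In Section 3 we construct the flow and bound such brackets uniformly in the initial point; this is where the two values of $\theta$ arise. In Section 4 we prove Theorem \ref{Main} by chaining. The doubly exponential frequency blocks, and the integral $\cI_\varpi$ for $\theta=1/2$, come from the theory of random Fourier series \cite{Ka,MP}; see \cite{Sc} for chaining in stochastic flows. The greedy partition used to handle noncommuting matrices is an idea from \cite{CLL}. Theorem \ref{Sharp} is proved in Section 5, and the Appendix states the quoted results.

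\section{Two estimates of Krylov's type}

Fix $T>0$ and put $m:=2p/(p-d)$. Then $d/p+2/m=1$ and $q\geq m>2$, with $q=m$ exactly in the critical case. We write $\mL^q_p(S,T)=L^q(S,T;L^p)$, and $\cH^{2,q}_p(S,T)$ for the space of $u$ with $u,\nabla u,\nabla^2u,\p_tu\in\mL^q_p(S,T)$. Repeated indices are summed. Constants may depend on $d,p,q,\delta,T$ and on the function $t\mapsto\|\g_t\|_p$.

By Lemma \ref{A1}, changing the coefficients on a Lebesgue null set does not change the solutions. By Morrey's inequality we may therefore assume that, for all $t,x,y$,
\begin{equation}\label{Mor}
\|\g_t\|_p<\infty,\qquad|\sigma_t(x)-\sigma_t(y)|\leq C\|\g_t\|_p|x-y|^{2/m}.
\end{equation}
Let $\rho\geq0$ be a Schwartz function with integral one and compactly supported Fourier transform. Put $\rho_\lambda=\lambda^{-d}\rho(\cdot/\lambda)$ and $f^\lambda=f*\rho_\lambda$. We have
\begin{equation}\label{dl}
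\p_\lambda\rho_\lambda=-\Div\,(x\rho)_\lambda.
\end{equation}
Since $\sigma^\lambda$ may degenerate, we add a small extra noise. Let $W',W''$ be two further independent Brownian motions and let $\nu_t:=\|\g_t\|_p^{m/2}\in L^2(0,T)$. For $z\in\cZ:=[0,1]^2\setminus\{0\}$ and $\lambda=|z|$, consider
\begin{equation}\label{App}
\dif X^z_t=b^\lambda_t(X^z_t)\dif t+\sigma^\lambda_t(X^z_t)\dif W_t+\frac{\nu_t(z_1\dif W'_t+z_2\dif W''_t)}{(1+\nu_t^2|z|^2)^{1/2}}.
\end{equation}
We write its noise term as $\sigma^z_t(X^z_t)\dif\bar W_t$, with $\bar W=(W,W',W'')$. By \eqref{Mor}, $|\sigma^\lambda_t-\sigma_t|\leq C(\lambda\nu_t)^{2/m}$. Considering small and large $\lambda\nu_t$ separately, we see that $\sigma^z$ satisfies {\bf (H1)} and \eqref{Mor} uniformly in $z$. By \cite[Chapter 4]{Ku}, $X^z_t(x)$ is smooth in $(x,z)$ and is a diffeomorphism in $x$. No constant below depends on $z$. We write $a$ for $\sigma\sigma^*$ or $\sigma^z\sigma^{z*}$, according to the equation.

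\begin{theorem}\label{Kry}
Let $X$ be any weak solution of \eqref{SDE} or \eqref{App} on $[S,T]$, with any initial value. If $p_1,q_1\in(1,\infty)$ and $d/p_1+1/q_1<1$, then
\begin{equation}\label{K1}
\mE\int_S^T|f_t(X_t)|\dif t\leq C_{p_1,q_1}\|f\|_{\mL^{q_1}_{p_1}(S,T)}.
\end{equation}
\end{theorem}
\begin{proof}
Denote the drift by $b$ in both cases. As in \cite{Zh}, let $\tau_R$ be the first time at which $\int_S^t|b_s(X_s)|\dif s$ reaches $R$, or $T$ if there is none. Put $\beta_R=\mE\int_S^{\tau_R}|b_t(X_t)|\dif t\leq R$. Let $p_0=p_1(1-1/q_1)>d$, and choose $q_0<\infty$ with $d/p_0+2/q_0<1$.

For $f\in C_c^\infty$, let $u\in\cH^{2,q_0}_{p_0}\cap\cH^{2,d+1}_{d+1}$ be given by Theorem \ref{A2}. Apply It\^o's formula to spatial mollifications of $u$, and pass to the limit by Lemma \ref{A1}. Lemma \ref{A3} bounds $u$ and $\nabla u$, and we get
\begin{equation}\label{K2}
\mE\int_S^{\tau_R}f_t(X_t)\dif t\leq C(1+\beta_R)\|f\|_{\mL^{q_0}_{p_0}}.
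\end{equation}
This extends to Borel $f\geq0$. Now let $f\geq0$ have norm one in $\mL^{q_1}_{p_1}$, and split $f_t$ at the height $h_t=\|f_t\|_{p_1}^{q_1}$ (cf. \cite{Kr3}). The lower part contributes at most $\int h_t\dif t=1$. For the upper part,
$$
\|f_t1_{f_t>h_t}\|_{p_0}^{p_0}\leq h_t^{p_0-p_1}\|f_t\|_{p_1}^{p_1}=1.
$$
Thus \eqref{K2} also holds with $(p_1,q_1)$ in place of $(p_0,q_0)$.

Fix $s\in(1,\frac m{m-1})$ and set
\begin{equation}\label{star}
p_*=p/s,\quad q_*=m/s,\quad\text{so that}\quad d/p_*+1/q_*<1,\quad d/p_*+2/q_*<2.
\end{equation}
Since $|b|\leq N+N^{1-s}|b|^s$, we have $\beta_R\leq NT+CN^{1-s}(1+\beta_R)\|b\|^s_{\mL^m_p}$. Taking $N$ large gives $\beta_R\leq C$. It remains to let $R\to\infty$.
\end{proof}

By \eqref{K1} with $(p_1,q_1)=(p,m)$ and the Markov property, all moments of $\int_0^T|b^\lambda_t(X^z_t)|\dif t$ are bounded. Hence
\begin{equation}\label{Mom}
\sup_{x,z}\mE\sup_{t\leq T}|X^z_t(x)-x|^n\leq C_n.
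\end{equation}

\begin{corollary}\label{Weak}
All weak solutions $(X,W)$ of \eqref{SDE} on $[0,T]$ have the same joint law.
\end{corollary}
\begin{proof}
Divide $[0,T]$ into intervals $[S,S']$ on which $\|b\|_{\mL^m_p(S,S')}$ is small. By Theorem \ref{A2}, Lemma \ref{A3}(c) and a Neumann series, for $f\in C_c^\infty$ there is $u\in\cH^{2,q_*}_{p_*}(S,S')$ with
$$
\p_tu+\tfrac12a^{ij}\p_i\p_ju+b\cdot\nabla u=-f,\qquad u(S')=0.
$$
Its spatial mollifications converge uniformly, and their images under this operator converge to $-f$ in $\mL^{q_*}_{p_*}$. By It\^o's formula and \eqref{K1}, every solution satisfies
$$
\mE\Big(\int_t^{S'}f_s(X_s)\dif s\,\Big|\,\sF_t\Big)=u(t,X_t),\qquad t\in[S,S'].
$$
By induction and continuity of paths, this determines the finite dimensional laws of $X$. Finally, $W=\int\sigma^{-1}_t(X_t)(\dif X_t-b_t(X_t)\dif t)$.
\end{proof}

Now fix a ball $B$. We write $\bE$ for expectation when $X=X^z$ starts at time $0$ from an independent point, uniformly distributed in $B$. Constants may depend on the radius of $B$ but not on its centre. For Borel $f(t,x)$ let
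$$
\nn f:=\inf\Big\{\int_0^T\big(\|f'_t\|_p^m+\|f''_t\|_\infty^2\big)\dif t:\ |f|\leq f'+f''\Big\}.
$$
Note that $\nn{nf}\leq n^m\nn f$ for $n\geq1$. A function is called \emph{regular} if it is smooth in the space variables, and it and each of its space derivatives are bounded by a function in $L^2(0,T)$. For $A_0$ and $V$ below, $L^1(0,T)$ is enough.

We attach to $X$ a process in $\mR^{d'}$,
\begin{equation}\label{Y}
\dif Y_t=A_i(t,X_t,Y_t)\dif\bar W^i_t+(A_0+\p_{x_l}G^l)(t,X_t,Y_t)\dif t.
\end{equation}
Its coefficients are regular, vanish for $y$ outside a fixed ball $B'$, and satisfy
$$
\sum_{j\leq2}\big(|\nabla^j_yA_i|+|\nabla^j_yG^l|\big)\leq g(t,x),\qquad|\nabla_yA_0|\leq g(t,x)^2\qquad(i,l\geq1).
$$
Given $0\leq t_0\leq\dots\leq t_N\leq T$, we let $Y$ solve \eqref{Y} on each $[t_{j-1},t_j)$, restarting it at $t_{j-1}$ from a new independent point, uniformly distributed in a fixed open subset of $B'$. The expectation $\bE$ also averages over these points.

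\begin{theorem}\label{En}
Let $F(t,x,y)$ be regular and $\mR^d$-valued, with $|F|+|\nabla_yF|\leq f(t,x)$. Then
\begin{equation}\label{E1}
\bE\exp\int_{t_0}^{t_N}\big[\Div_xF(t,X_t,Y_t)-C_0f(t,X_t)^2\big]\dif t\leq C^N.
\end{equation}
Here $C_0$ and $C$ do not depend on $F$, $f$, $N$ or the $t_j$, and they depend on $g$ only through an upper bound for $\nn g$. Moreover, for every Borel $f$,
\begin{equation}\label{E2}
\bE\exp\int_0^Tf(t,X_t)^2\dif t\leq Ce^{C\nn f}.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: an $L^2$ bound.} Write $b,\sigma$ for $b^\lambda,\sigma^z$, and enlarge $g$ so that $g\geq|\g^\lambda|$. Fix a nearly optimal decomposition $g\leq g'+g''$ and put $\Gamma_t=\|g'_t\|_p^m+\|g''_t\|^2_\infty$. Let $V$ be regular with
\begin{equation}\label{V}
V+C_1(|F|^2+|\nabla_yF|^2)\leq g^2,
\end{equation}
where $C_1$ is fixed below. For $\phi\in C^\infty_c(\mR^{d+d'})$ and the process $(X,Y)$ started from $(x,y)$ at time $s$, without restarts, set
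$$
u(s,x,y)=\mE\Big[\phi(X_t,Y_t)\exp\int_s^t(\Div_xF+V)(r,X_r,Y_r)\dif r\Big].
$$
We claim that
\begin{equation}\label{L2}
\|u(s)\|_2\leq\exp\Big\{C\int_s^t\Gamma_r\dif r\Big\}\|\phi\|_2.
\end{equation}
A deterministic time change makes the coefficients and any finite number of their derivatives bounded. So $u$ is a Schwartz function of $(x,y)$, is absolutely continuous in $s$, and solves the backward Kolmogorov equation. With $\cD_i=\sigma^{li}\p_{x_l}+A_i\cdot\nabla_y$, this equation reads
$$
-\p_su=\tfrac12\cD_i\cD_iu+\tilde b\cdot\nabla_xu+(\tilde A_0+\p_{x_l}\tilde G^l)\cdot\nabla_yu+(\Div_xF+V)u,
$$
where
\begin{gather*}
\tilde b=b-\tfrac12\sigma^{li}\p_l\sigma^{\cdot i},\qquad\tilde G^l=G^l-\tfrac12\sigma^{li}A_i,\\
\tilde A_0=A_0+\tfrac12(\p_l\sigma^{li})A_i-\tfrac12(A_i\cdot\nabla_y)A_i.
\end{gather*}
Multiply by $u$ and integrate by parts. In the term with $\tilde G$, do so first in $y$ and then in $x$. This gives
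\begin{align}
-\tfrac12\p_s\|u\|_2^2={}&-\tfrac12\|\cD u\|_2^2-\tfrac12\int(\p_l\sigma^{li}+\Div_yA_i)\,u\,\cD_iu\nonumber\\
&+\int(\tilde b^l+\Div_y\tilde G^l-2F^l)\,u\,\p_{x_l}u+\int(V-\tfrac12\Div_y\tilde A_0)u^2.\label{Id}
\end{align}
Next, $\p_{x_l}u=(a^{-1}\sigma)^{li}(\cD_iu-A_i\cdot\nabla_yu)$. One more integration by parts in $y$ shows that, for each $x$ and each of the coefficients $H(x,y)$ considered below,
\begin{equation}\label{H}
\Big|\int Hu\,\p_{x_l}u\,\dif y\Big|\leq C\int\Big(|H||u||\cD u|+g\,(|H|+|\nabla_yH|)u^2\Big)\dif y.
\end{equation}
Use this with $H=\tilde b^l$, $\Div_y\tilde G^l$ and $F^l$. By Young's inequality, for a suitable $C_1=C_1(d,d',\delta)$, the right side of \eqref{Id} is at most
$$
-\tfrac14\|\cD u\|_2^2+\int\big(Cg^2+V+C_1|F|^2+C_1|\nabla_yF|^2\big)u^2\leq-\tfrac14\|\cD u\|_2^2+C\|gU\|_2^2,
$$
where $U(x)=(\int u^2\dif y)^{1/2}$. Taking $H=1$ in \eqref{H} gives $\|\nabla U\|_2^2\leq C\|\cD u\|_2^2+C\|gU\|_2^2$. The H\"older and Gagliardo--Nirenberg inequalities give
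$$
\|gU\|_2^2\leq C\|g'\|_p^2\|\nabla U\|_2^{2d/p}\|U\|_2^{2-2d/p}+2\|g''\|_\infty^2\|U\|_2^2\leq\eps\|\nabla U\|_2^2+C_\eps\Gamma\|U\|_2^2.
$$
Hence $-\p_s\|u\|_2^2\leq C\Gamma\|u\|_2^2$, which proves \eqref{L2}. The operator $\phi\mapsto u(s)$ is positive, so \eqref{L2} extends to Borel $\phi\in L^2$.

\emph{Step 2: iteration.} Take $\phi(x,y)=\psi(x)1_{B'}(y)$ and average over the restarting point. This defines an operator on $L^2(\mR^d)$ of norm at most $C\exp\{C\int_s^t\Gamma\}$. Let $x_0$ be the centre of $B$ and $w(x)=(1+|x-x_0|)^{-d}$. Composing these operators, with $F=0$ and $V=0$ on $[0,t_0]$, we obtain
$$
\bE\Big[w(X_{t_N})\exp\int_{t_0}^{t_N}(\Div_xF+V)\dif t\Big]\leq C^Ne^{C\nn g}.
$$
Also $\bE w(X_{t_N})^{-1}\leq C$ by \eqref{Mom}. Apply the display to $2F$ and $V=-4C_1(|F|^2+|\nabla_yF|^2)$. The Cauchy--Schwarz inequality then gives \eqref{E1} with $C_0=2C_1$.

For \eqref{E2}, take $F=0$, a constant $Y$, $V=2f_n^2$ and $g=|\g^\lambda|+2f_n$, where $f_n=(|f|\wedge n)*\rho_{1/n}$. We have $\nn{f_n}\leq\nn f$ and $\varliminf f_n\geq|f|$ a.e. The law of $X_t$ under $\bE$ is absolutely continuous, so Fatou's lemma applies.
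\end{proof}

For $N=1$, the two estimates and the Cauchy--Schwarz inequality give
\begin{equation}\label{E3}
\bE\exp\Big|\int_0^T\Div_xF(t,X_t,Y_t)\dif t\Big|\leq Ce^{C\nn f}.
\end{equation}

\section{The approximating flows and their limit}

\begin{lemma}\label{Lin}
Let $A_i(t,x)$ and $G^l(t,x)$ be regular square matrices with $|A|+|G|\leq g$, and let
$$
\dif J_t=\p_lG^l(t,X^z_t)J_t\dif t+A_i(t,X^z_t)J_t\dif\bar W^i_t,\qquad J_0=\mI.
$$
For $n\geq2$ and $t\leq T$, with constants depending on $g$ only through $\nn g$,
\begin{gather}
\bE\Big[|J_t|^n\exp\Big\{-Cn^2\int_0^Tg(s,X^z_s)^2\dif s\Big\}\Big]\leq C^n,\qquad\bE|J_t|^n\leq e^{Cn^m},\label{J1}\\
\bE\sup_{t\leq T}(|J_t|+|J_t^{-1}|)^n\leq C_n.\label{J2}
\end{gather}
\end{lemma}
\begin{proof}
Let $y$ be uniform in the annulus $1<|y|<2$, and put $Y_t=|y|J_ty/|J_ty|$. This process stays in the annulus. By It\^o's formula and a cutoff, it solves an equation of the form \eqref{Y}, with $Cg$ in place of $g$. Moreover,
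$$
\log\frac{|J_ty|}{|y|}=M_t+I_t+O\Big(\int_0^tg^2\dif s\Big),\qquad I_t=\int_0^t\Div_xF(s,X^z_s,Y_s)\dif s,
$$
where $M$ is a martingale with $\langle M\rangle_t\leq\int_0^tg^2\dif s$, and $F^l=\langle y,G^ly\rangle/|y|^2$ on the annulus. Now $|J|^n$ is at most $C^n$ times the average of $(|Jy|/|y|)^n$ over $y$. So the first bound in \eqref{J1} follows from the Cauchy--Schwarz inequality, the exponential supermartingale of $2nM$, and \eqref{E1} for $2nF$. The second follows from the first and \eqref{E2}.

For \eqref{J2}, note that $\int_0^Tg^2$ and $\sup_t|M_t|$ have all exponential moments by \eqref{E2}. Let $\Gamma$ be as in the last proof and $w=\int_s^t(1+\Gamma)$. Applying \eqref{E3} to $w^{-1/m}1_{[s,t]}F$ gives $\bE\exp(w^{-1/m}|I_t-I_s|)\leq C$. Also $\bE e^{n|I_t|}\leq C_n$. Hence $\bE|e^{\pm nI_t}-e^{\pm nI_s}|^{2m}\leq C_nw^2$. Kolmogorov's criterion in the clock $\int_0^t(1+\Gamma)$ now bounds $\bE\sup_te^{n|I_t|}$. The same argument applies to
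$$
\log\det J_t=\int_0^t\tr A_i\,\dif\bar W^i+\int_0^t\big(\p_l\tr G^l-\tfrac12\tr A_iA_i\big)\dif s.
$$
Cramer's rule then bounds $J^{-1}$.
\end{proof}

\begin{theorem}\label{Con}
Let $\Xi$ be one plus the supremum over $t\leq T$ of the $C^{1/2}(B\times\cZ)$-norm of $(x,z)\mapsto X^z_t(x)-x$. Then $\mE\Xi^n\leq C_n$ for all $n$. Consequently $X=\lim_{z\to0}X^z$ exists and is continuous, and
\begin{equation}\label{Rate}
\sup_{t\leq T,\,x\in B}|X^z_t(x)-X_t(x)|\leq\Xi|z|^{1/2}.
\end{equation}
For each $x$, $X(x)$ is a strong solution of \eqref{SDE}, and it has the uniqueness property in Theorem \ref{Main}(i).
\end{theorem}
\begin{proof}
By \eqref{dl},
$$
\p_\lambda b^\lambda=-\p_l\big(b*(x_l\rho)_\lambda\big),\qquad\p_\lambda\sigma^\lambda=-\p_l\sigma*(x_l\rho)_\lambda.
$$
The $z$-derivatives of the last coefficient in \eqref{App} are bounded by $C\nu_t$. So the Jacobian of $(x,z)\mapsto(X^z_t(x),z)$ solves an equation as in Lemma \ref{Lin}, with
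$$
g=C\big(|\g|*((1+|x|)\rho)_\lambda+\nu_t\big),\qquad\nn g\leq C.
$$
Integrate \eqref{J2} and \eqref{Mom} in $z$, and apply Morrey's inequality on $B\times(0,1)^2$. This bounds the moments of $\Xi$ and gives \eqref{Rate}.

Letting $z\to0$ along the two axes shows that $X$ is adapted to the completed filtrations of both $(W,W')$ and $(W,W'')$. By independence, it is adapted to that of $W$. Estimate \eqref{K1} passes to the limit. Approximating $b$ in $\mL^m_p$ by continuous compactly supported functions, we get $\mE\int_0^T|b^\lambda_t(X^z_t)-b_t(X_t)|\dif t\to0$. The stochastic integrals converge by \eqref{Mor} and dominated convergence. Thus $X(x)=\Phi(W)$ is a strong solution, with $\Phi$ nonanticipative. By Corollary \ref{Weak}, every weak solution $(\tilde X,\tilde W)$ satisfies $\tilde X=\Phi(\tilde W)$; this is the argument of \cite{Ch}.

Let $Y\in\sS^\tau(x)$ and $\tau_R=T\wedge\tau\wedge\inf\{t:\int_0^t|b_s(Y_s)|\dif s\geq R\}$. Then $Y$ extends continuously to $[0,\tau_R]$. The construction above works from any initial time and point. The resulting laws depend measurably on these data, being limits of the laws for \eqref{App}. By concatenation \cite[Theorem 6.1.2]{SV}, an extension of the probability space carries a weak solution $(\tilde X,\tilde W)$ on $[0,T]$ which equals $(Y,W)$ up to $\tau_R$. Hence $Y=\Phi(\tilde W)=\Phi(W)$ on $[0,\tau_R]$. Finally, let $R\to\infty$ and $T\to\infty$.
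\end{proof}

We now split the coefficients into frequency blocks. For $k\geq1$ put
$$
L_k=2^k,\qquad\lambda_k=e^{-L_k},\qquad\g_k=(b_k,\nabla\sigma_k)=\g^{\lambda_k},\qquad h_k=\g_k-\g_{k-1},
$$
with $\g_0=0$. For an interval $I\subset[0,T]$ let
$$
\eta_k(I)=\|h_k\|_{\mL^q_p(I)},\qquad Q_k(I)^2=\sup_{x\in B,\,z\in\cZ}\int_I|h_k(t,X^z_t(x))|^2\dif t.
$$
We omit $I$ when $I=[0,T]$. Since $\varpi_\g$ is subadditive, $\|\g^\lambda-\g\|_{\mL^q_p}\leq C\varpi_\g(\lambda)$. So $\eta_k\leq C\varpi_\g(\lambda_{k-1})\to0$. Comparing $L_k^\theta\eta_k$ with the part of $\cI_{\varpi_\g}$ over $[\lambda_{k-1},\lambda_{k-2}]$, we find
\begin{equation}\label{dK}
\fd_K:=\sum_{k\leq K}L_k^\theta\eta_k\leq C\big(1+\cI_{\varpi_\g}(\lambda_K)\big)\leq CL_K^\theta.
\end{equation}

\begin{lemma}\label{Q}
For all $n,k$ and $I$,
$$
\|Q_k(I)\|_{L^n(\Omega)}\leq C_nL_k^{\theta-1/2}\eta_k(I).
$$
Moreover, $Q_k=o(L_k^{\theta-1/2})$ a.s. If $q>m$, then also
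\begin{equation}\label{xi}
\sup_{k,\,x\in B,\,z}\int_0^T|\g_k(t,X^z_t(x))|^2\dif t<\infty\quad a.s.
\end{equation}
\end{lemma}
\begin{proof}
For a function $\varphi(t,x)$, write $\Phi_\varphi(x,z)=\int_0^T\varphi(t,X^z_t(x))\dif t$.

\emph{Critical case.} Let $L=L_k$, $f=1_Ih_k/\eta_k(I)$ and $\Phi=\Phi_{|f|^2}$. Since $\nn{L^{1/m}f}\leq L$, estimate \eqref{E2} shows that, for a suitable $C$,
$$
Z:=e^{-CL}\int_{B\times\cZ}\exp(L^{2/m}\Phi)\quad\text{satisfies}\quad\mE Z\leq1.
$$
By Bernstein's inequality, $\|f_t\|_\infty+\|\nabla f_t\|_\infty\leq e^{CL}\|f_t\|_p$. So the $C^{1/2}$-seminorm of $\Phi$ is at most $e^{CL}\Xi$. Hence $\Phi\geq\sup\Phi-1$ on a set of measure at least $e^{-CL}\Xi^{-C}$, and
$$
\sup\Phi\leq L^{1-2/m}\Big(C+\frac{C\log\Xi+\log^+Z}L\Big).
$$
The numerator has all moments bounded uniformly in $k$ and $I$, and $1-2/m=2\theta-1$. This gives the moment bound. The a.s. assertion follows from the Borel--Cantelli lemma and $\eta_k\to0$.

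\emph{Subcritical case.} We claim that
\begin{equation}\label{Sub}
\big\|\sup_{B\times\cZ}\Phi_\varphi\big\|_{L^n(\Omega)}\leq C_n\|\varphi\|_{\mL^{q/2}_{p/2}}
\end{equation}
for $0\leq\varphi\in L^1(0,T;W^{1,\infty})$. Suppose that the norm on the right is one. Write $\varphi=\sum_{j\geq0}\varphi_j$, with $\varphi_0=\varphi*\rho$ and $\varphi_j=\varphi*(\rho_{2^{-j}}-\rho_{2^{1-j}})$. Clearly $|\Phi_{\varphi_0}|\leq C$. For $j\geq1$, \eqref{dl} and Young's inequality give
$$
\varphi_j=\Div F_j,\qquad\|F_j(t)\|_p\leq C2^{-j(1-d/p)}\|\varphi_t\|_{p/2}=C2^{-2j/m}\|\varphi_t\|_{p/2}.
$$
Let $E_j=\{t:\|\varphi_t\|_{p/2}\leq2^{j/m}\}$. Then
$$
\|1_{E_j}F_j\|_{\mL^m_p}\leq C2^{-j/m},\qquad\big\|1_{E_j^c}|\varphi_j|^{1/2}\big\|^m_{\mL^m_p}\leq C2^{-j(q-m)/(2m)}.
$$
Apply \eqref{E3} to the first function and \eqref{E2} to the second, after normalizing each. Since $q>m$, there is $\eps>0$, independent of $n$, with
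$$
\|\Phi_{\varphi_j}\|_{L^n(\Omega\times B\times\cZ)}\leq C_n2^{-\eps j}.
$$
The $C^{1/2}$-seminorm of $\Phi_{\varphi_j}$ is at most $C2^{3j}\Xi$, because $\|\nabla\varphi_j(t)\|_\infty\leq C2^{j(1+2d/p)}\|\varphi_t\|_{p/2}$. Averaging over balls of radius $2^{-8j}$ gives
$$
\sup|\Phi_{\varphi_j}|\leq C2^{-j}\Xi+C2^{8j(d+2)/n}\|\Phi_{\varphi_j}\|_{L^n(B\times\cZ)}.
$$
For large $n$ these bounds are summable in $L^n(\Omega)$, which proves \eqref{Sub}.

Taking $\varphi=1_I|h_k|^2$ gives the moment bound. By monotone convergence, \eqref{Sub} also holds for $\sup_j|\g_j|^2$ and for $\psi_k=\sup_{j\geq k}|h_j|^2$. These functions lie in $\mL^{q/2}_{p/2}$ by the Hardy--Littlewood maximal inequality, and $\psi_k\downarrow0$ a.e. This gives \eqref{xi}, and also $Q_k^2\leq\sup\Phi_{\psi_k}\downarrow0$ a.s.
\end{proof}

\section{Chaining and Proof of Theorem \ref{Main}}

Fix $K\geq1$ and let $X^{(K)}=X^z$ with $z=(\lambda_K,0)$. No constant below depends on $K$. For $0\leq k\leq K$ define $J^k_t(x)$ by
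$$
\dif J^k_t=\beta_k J^k_t\dif t+\alpha_{k,i}J^k_t\dif W^i_t,\qquad J^k_0=\mI,
$$
where $\beta_k=\nabla b_k(t,X^{(K)}_t(x))$ and $\alpha_{k,i}=\nabla\sigma^{\cdot i}_k(t,X^{(K)}_t(x))$. The index $k$ is never summed implicitly. Thus $J^0=\mI$ and $J^K=\nabla X^{(K)}$.

Let $\|\cdot\|$ be the operator norm and $\fn(J)=\|J\|\vee\|J^{-1}\|$, which is submultiplicative. Put
$$
J^k_{s,t}=J^k_t(J^k_s)^{-1},\qquad\Delta^k_{s,t}=(J^{k-1}_{s,t})^{-1}J^k_{s,t}-\mI.
$$
Then $J^k_{s,t}=(\mI+\Delta^1_{s,t})\cdots(\mI+\Delta^k_{s,t})$, and therefore
\begin{equation}\label{Prod}
\sum_{k\leq K}\|\Delta^k_{s,t}\|\leq\tfrac14\quad\Longrightarrow\quad\max_{k\leq K}\fn(J^k_{s,t})\leq\tfrac43.
\end{equation}

\begin{lemma}\label{Hol}
There is $\alpha>0$ such that the sum $H_k$ of the $C^\alpha([0,T]\times B)$-norms of $J^k$ and $(J^k)^{-1}$ satisfies $\mE H_k\leq e^{CL_k}$.
\end{lemma}
\begin{proof}
We have $\|\nabla^j\g_k(t)\|_\infty\leq e^{CL_k}\|\g_t\|_p$ for $j\leq2$. Let $J=J^k$, and let $\p$ be a derivative in the initial point. By It\^o's formula,
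$$
\dif(J^{-1}\p J)=J^{-1}\big[(\p\beta_k-\alpha_{k,i}\p\alpha_{k,i})\dif t+\p\alpha_{k,i}\dif W^i\big]J.
$$
By \eqref{J2} for $J^k$ and $J^K$, and Burkholder's inequality,
$$
\bE|\nabla_xJ_t^{\pm1}|^n\leq e^{C_nL_k},\qquad\bE|J^{\pm1}_t-J^{\pm1}_s|^n\leq e^{C_nL_k}|t-s|^{n(1/2-1/m)}.
$$
Fix $n$ large. Use $\|f\|^2_{C^{1/4}(B)}\leq C\|f\|_{L^n(B)}\|f\|_{W^{1,n}(B)}$, and apply Kolmogorov's criterion to the $C^{1/4}(B)$-valued processes $J_t^{\pm1}$.
\end{proof}

In the next two lemmas $k\in\{1,\dots,K\}$ is fixed. For a chain $\pi=(t_0\leq\dots\leq t_N)$ in $[0,T]$, let
$$
S^k_\pi(x)=\sum_{j=1}^N\|\Delta^k_{t_{j-1},t_j}(x)\|.
$$
We call $\pi$ \emph{$A$-tame at $x$} if $\fn(J^i_{t_{j-1},u}(x))\leq A$ for $i\in\{k-1,k\}$, all $j$ and all $u\in[t_{j-1},t_j]$.

\begin{lemma}\label{Exp}
For a suitable $C_2$, every deterministic chain $\pi$ and every $\gamma>0$, the variable
$$
Z_{\pi,\gamma}(x):=1_{\{\pi\text{ is $5$-tame at }x\}}\exp\Big\{\gamma S^k_\pi(x)-C_2\gamma^2\int_{t_0}^{t_N}|h_k(t,X^{(K)}_t(x))|^2\dif t\Big\}
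$$
satisfies $\bE Z_{\pi,\gamma}\leq C^N$.
\end{lemma}
\begin{proof}
Let $y_j,y'_j$ be independent matrices, uniform in $\{\|y-\mI\|<1/2\}$. On the $j$th interval put $(Y_1,Y_2)=(J^{k-1}_{t_{j-1},t}\,y_j,\ J^k_{t_{j-1},t}\,y'_j)$. By It\^o's formula,
\begin{equation}\label{Rel}
\dif(Y_1^{-1}Y_2)=Y_1^{-1}\big[(\beta_k-\beta_{k-1})\dif t+\bar\alpha_i\dif W^i-\alpha_{k-1,i}\bar\alpha_i\dif t\big]Y_2,
\end{equation}
where $\bar\alpha_i=\alpha_{k,i}-\alpha_{k-1,i}$. The increment of $Y_1^{-1}Y_2$ over this interval is $y_j^{-1}\Delta^k_{t_{j-1},t_j}y'_j$.

Let $\chi$ be a smooth cutoff on pairs of matrices, equal to one where both have $\fn\leq10$ and supported where both have $\fn\leq11$. Let $\tilde Y$ solve the equation of $(Y_1,Y_2)$ with its coefficients multiplied by $\chi$. This equation has the form \eqref{Y}, with $g=C(|\g_{k-1}|+|\g_k|)$. If $\pi$ is $5$-tame, then $\tilde Y=(Y_1,Y_2)$.

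For each $j$ choose a matrix entry and a sign; there are $(2d^2)^N$ choices. Evaluate the right side of \eqref{Rel} at $\tilde Y$, multiply it by $\chi(\tilde Y)$, and integrate the chosen signed entry over the $j$th interval. Let $S$ be the sum over $j$. If $\pi$ is $5$-tame, then $S^k_\pi\leq3dS$ for at least one choice.

The three terms of \eqref{Rel} give $S=S_1+S_2+S_3$. Here $S_1=\int\Div_xF\dif t$ with $|F|+|\nabla_yF|\leq C|h_k|$. The term $S_2$ is a martingale with bracket at most $C\int|h_k|^2\dif t$. Finally,
$$
\gamma|S_3|\leq C\gamma^2\int|h_k|^2\dif t+\int|\g_{k-1}|^2\dif t.
$$
Apply H\"older's inequality. Bound the three factors by \eqref{E1}, the exponential supermartingale and \eqref{E2}, respectively, and sum over the choices.
\end{proof}

\begin{lemma}\label{Uni}
Let $M\geq2$, and let $\cT\subset[0,T]$ consist of $M+1$ points, including $0$ and $T$. Outside an event of probability at most $Ce^{-L_k}/M$, the following holds. For every $x\in B$ and every chain $\pi=(t_0<\dots<t_N)$ which is $4$-tame at $x$ and has $t_0,\dots,t_{N-1}\in\cT$,
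\begin{equation}\label{U}
S^k_\pi(x)\leq C_3\Big(Q_k([t_0,t_N])\sqrt{L_k+N\log M}+e^{-L_k}/M\Big).
\end{equation}
\end{lemma}
\begin{proof}
Put $\ell=L_k+\log M$, and note that $N\leq M\leq e^\ell$. For $u\in[-1,T]$ write $\pi_u=(t_0,\dots,t_{N-1},u\vee t_{N-1})$. Set
$$
Z=\sum_{N\leq M}(C'M)^{-N}\sum_{t_0<\dots<t_{N-1}\in\cT}\ \sum_{i=0}^{\lceil3\ell\rceil}\int_{-1}^T\!\int_BZ_{\pi_u,e^i}(x)\dif x\dif u.
$$
For $C'$ large, Lemma \ref{Exp} gives $\mE Z\leq C\ell$. Together with Lemma \ref{Hol}, this shows that $Z\leq e^{2\ell}$ and $H_{k-1}+H_k\leq e^{C\ell}$ outside an event of probability at most $Ce^{-\ell}$. Assume both bounds.

Let $x,\pi$ be as in the statement, and let $\eps=e^{-C''\ell}$ with $C''$ large. Suppose that $x'\in B$, $|x'-x|\leq\eps$ and $u\in[t_N-\eps,t_N]$. By the H\"older bounds, $\pi_u$ is $5$-tame at $x'$ and $S^k_{\pi_u}(x')\geq S^k_\pi(x)-e^{-\ell}$. Such pairs $(x',u)$ have measure at least $e^{-C\ell}$. Write $Q=Q_k([t_0,t_N])$ and $E=L_k+N\log M\in[\ell,e^{2\ell}]$. The bound on $Z$ gives
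$$
S^k_\pi(x)\leq e^{-\ell}+C\gamma Q^2+CE/\gamma,
$$
first for $\gamma=e^i$ and then, with a larger $C$, for all $\gamma\in[1,e^{3\ell}]$. If $Q\leq\sqrt E$, take $\gamma=(\sqrt E/Q)\wedge e^{3\ell}$. If $Q>\sqrt E$, tameness alone gives $S^k_\pi\leq17N\leq CQ\sqrt E$.
\end{proof}

\begin{proposition}\label{Key}
Let $\Lambda_K=\sup_{t\leq T,\,x\in B}\log\fn(\nabla X^{(K)}_t(x))$. Then
\begin{equation}\label{Lam}
\Lambda_K\leq C\sum_{k\leq K}Q_k\sqrt{L_k}+\zeta_K,\qquad\|\zeta_K\|_{L^n(\Omega)}\leq C_n(1+\fd_K)^{1/2}.
\end{equation}
In particular, $\|\Lambda_K\|_{L^n(\Omega)}\leq C_n(1+\fd_K)$.
\end{proposition}
\begin{proof}
\emph{Step 1: the grid.} We may assume $\fd:=\fd_K>0$. Omitting terms with $\eta_k=0$, define a probability measure on $[0,T]$ by
$$
\mu(\dif t)=\sum_{k\leq K}\frac{L_k^\theta\eta_k}\fd\cdot\frac{\|h_k(t)\|_p^q}{\eta_k^q}\dif t.
$$
Let $\cT_M$ divide $[0,T]$ into $M$ cells of equal $\mu$-measure. By Jensen's inequality, $\sum_{k\leq K}L_k^\theta\eta_k(I)\leq\fd M^{-1/q}$ for every cell $I$. Let $\cG_M$ be the event that the conclusion of Lemma \ref{Uni} holds for $\cT_M$ and all $k\leq K$, and that
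$$
C_3\sum_{k\leq K}\Big(Q_k(I)\sqrt{L_k+\log M}+e^{-L_k}/M\Big)\leq\tfrac14\quad\text{for every cell }I.
$$
By Lemma \ref{Q} with $n=2q$,
\begin{equation}\label{GM}
P(\cG_M^c)\leq\frac CM+CM\big(\fd M^{-1/q}\sqrt{\log M}\big)^{2q}\leq C(1+\fd)^{2q}M^{-1/2}.
\end{equation}

\emph{Step 2: one cell.} Work on $\cG_M$, and fix $x\in B$ and a cell $[s,s']$. Let $t\leq s'$ be the largest time such that $\fn(J^k_{s,u})\leq2$ for all $k$ and all $u\in[s,t]$. The chain $(s,t)$ is $4$-tame for every $k$. By \eqref{U} and \eqref{Prod}, $\fn(J^k_{s,t})\leq4/3$ for all $k$. By continuity $t=s'$. Thus
\begin{equation}\label{Cell}
\fn(J^k_{s,u}(x))\leq2\qquad\text{for all }k\leq K,\ u\in[s,s'].
\end{equation}

\emph{Step 3: a greedy chain.} Let $t_0=0$, and let $t_j$ be the first grid point after $t_{j-1}$ with $\max_k\fn(J^k_{t_{j-1},t_j}(x))>2$. Suppose that this defines exactly $N$ points $t_1,\dots,t_N$. By \eqref{Cell}, the chain is $4$-tame for every $k$, and so is the remaining interval $[t_N,T]$. Hence
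$$
\sup_{t\leq T}\log\fn(J^K_t(x))\leq(N+1)\log4.
$$
By \eqref{Prod} and \eqref{U},
$$
\frac N4\leq\sum_{k\leq K}S^k_\pi(x)\leq C+C\sum_{k\leq K}Q_k\sqrt{L_k+N\log M}.
$$
Fix $\theta'\in(\theta,1)$. The variable $\bar Q=\sup_kQ_kL_k^{1/2-\theta'}$ has all moments by Lemma \ref{Q}. The terms with $L_k<N\log M$ add up to at most $C\bar Q(N\log M)^{\theta'}$. Since $\theta'<1$, Young's inequality gives
$$
N\leq C\sum_{k\leq K}Q_k\sqrt{L_k}+C(1+\bar Q\log M)^{1/(1-\theta')}.
$$
Finally, take for $M$ the least integer $M_*\geq2$ for which $\cG_{M_*}$ occurs. By \eqref{GM}, $\|\log M_*\|_{L^n(\Omega)}\leq C_n\log(2+\fd)$. This proves \eqref{Lam}. The last assertion follows from Lemma \ref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Part (ii).} Take $B=B_{3R}$. For $x,y\in B_R$,
\begin{equation}\label{Bi}
e^{-\Lambda_K}|x-y|\leq|X^{(K)}_t(x)-X^{(K)}_t(y)|\leq e^{\Lambda_K}|x-y|.
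\end{equation}
For the lower bound, pull back the segment joining the two images. The resulting curve from $x$ to $y$ has length at least $|x-y|$ inside $B$.

Call $K$ good if $\Lambda_K+\log(4\Xi)\leq L_K/4$. Since $\|\Lambda_K\|_{L^n(\Omega)}\leq C_nL_K^\theta$ and $\theta<1$, we have $\sum_KL_KP(K\text{ is not good})<\infty$. Let $K_0$ be the least $K$ with $L_K\geq4\log(1/r)$, so that $\lambda_{K_0}\geq r^8$. If $K\geq K_0$ is good, then $2\Xi\lambda_K^{1/2}\leq\frac12e^{-\Lambda_K}r$. So \eqref{Rate} and \eqref{Bi} give $D(r)\leq\Lambda_K+\log2$. Using the first good $K\geq K_0$, we obtain
\begin{equation}\label{Dr}
D(r)\leq\log2+\Lambda_{K_0}+\sum_{K\geq K_0}L_K1_{\{K\text{ is not good}\}}.
\end{equation}
The substitution $s\mapsto s^8$ shows that $\cI_{\varpi_\g}(r^8)\leq8\cI_{\varpi_\g}(r)$. Now \eqref{Dist} follows from \eqref{dK} and Proposition \ref{Key}.

By Lemma \ref{Q}, the sum in \eqref{Lam} is a.s. $o(L_K^\theta)$. So is $\zeta_K$, because $\sum_KL_K^{-\theta}\mE\zeta_K<\infty$. The last term of \eqref{Dr} vanishes for small $r$. This proves \eqref{Dist2}.

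\emph{Part (i).} By Theorem \ref{Con}, only the homeomorphism property remains. All $X_t$ are injective because $D(r)<\infty$ for all $r,R,T$. The moments of $\Xi$ do not depend on the centre of $B$. So the Borel--Cantelli lemma gives $\sup_{t\leq T}|X_t(x)-x|\leq C(\omega)(1+|x|)^{1/2}$. By Brouwer's theorem $X_t$ is onto, and by invariance of domain it is a homeomorphism.

\emph{Part (iii).} Now $\sup_K\fd_K<\infty$, so $P(\cG_M^c)\leq CM^{-1/2}$ uniformly in $K$. Moreover,
$$
\eps_j:=\sum_{k>j}\big(Q_k\sqrt{L_k}+e^{-L_k}\big)\to0\quad\text{in }L^1(\Omega).
$$
Let $j<K$. On $\cG_M$, \eqref{U} and \eqref{Cell} give $\|J^K_{s,u}-J^j_{s,u}\|\leq C_M\eps_j$ for each cell $[s,s']$ and $u\in[s,s']$. Multiplying over the cells, we get
$$
\sup_{[0,T]\times B}\|J^K-J^j\|\leq C_M\eps_j\quad\text{on }\cG_M.
$$
By Lemma \ref{Hol} and the Arzel\`a--Ascoli theorem, the laws of $X^{(K)}$ are tight in $C([0,T];C^1(\bar B))$. Since $X^{(K)}\to X$ uniformly, $X$ belongs to this space a.s. Its derivative is invertible because $D(0+)<\infty$ by \eqref{Dist}.

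\emph{Part (iv).} If $q>m$, the first bound in \eqref{J1} shows that
$$
\sum_{n\geq2}(2C)^{-n}\int_B|\nabla X^{(K)}_t|^n\exp\Big\{-Cn^2\int_0^T|\g_K(s,X^{(K)}_s)|^2\dif s\Big\}\dif x
$$
has expectation bounded in $K$. If $q=m$, the second bound shows the same for $\sum_{n\geq2}e^{-2Cn^m}\int_B|\nabla X^{(K)}_t|^n\dif x$. By Fatou's lemma, the relevant sum is a.s. bounded along a random subsequence of $K$. By weak lower semicontinuity, and \eqref{xi} when $q>m$, there is a finite random $\zeta$ such that
$$
\int_B|\nabla X_t|^n\dif x\leq\exp\{\zeta n^{1/(1-\theta)}\}\qquad\text{for all integers }n\geq2.
$$
Optimizing Chebyshev's inequality over $n$ gives $|B\cap\{\log|\nabla X_t|>u\}|\leq e^{-cu^{1/\theta}}$ for large $u$, with a random $c>0$. This proves (iv).

\emph{Part (v).} It suffices to treat $X^z$ and $\phi\in C_b^\infty$ with $|\phi|\leq1$. Let $u(s,x)$ be the expectation of $\phi(X^z_t)$ given $X^z_s=x$. The Bismut--Elworthy--Li formula \cite{EL} gives
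$$
|\nabla u(0,x)|^2\leq Ct^{-2}\int_0^t\mE|\nabla X^z_s(x)|^2\dif s.
$$
By \eqref{J1} and Morrey's inequality on a unit ball, whose constant is uniform in $n\geq2d$,
$$
|u(0,x)-u(0,y)|\leq Ct^{-1/2}r^{1-d/n}e^{Cn^{m-1}}.
$$
The choice $n=2d+\log^{1/m}(1/r)$ proves the critical estimate.

Now let $\alpha=1-d/p-2/q>0$ and $G=\sup_{s<t}\sqrt{t-s}\,\|\nabla u(s)\|_\infty<\infty$. Fix $(s,x_0)$ and put $\varrho^2=(t-s)/2$. Let $\chi$ be a standard cutoff for $[s,s+\varrho^2)\times B_\varrho(x_0)$, equal to one on $\{s\}\times B_{\varrho/2}(x_0)$. On this cylinder,
$$
|(\p_s+\tfrac12a^{ij}\p_i\p_j)(\chi u)|\leq C(1+G)(\varrho^{-2}+\varrho^{-1}|b^\lambda|).
$$
By Theorem \ref{A2} and Lemma \ref{A3}(b), the $C^\alpha$-seminorm of $\nabla u(s)$ on $B_{\varrho/2}(x_0)$ is at most $C(1+G)\varrho^{-1-\alpha}$. Comparing $\nabla u$ with difference quotients of step $\eps\varrho$ gives
$$
\varrho|\nabla u(s,x_0)|\leq C\eps^\alpha(1+G)+C/\eps.
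$$
Take the supremum over $(s,x_0)$ and choose $\eps$ small. This gives $G\leq C$.
\end{proof}

\section{Two examples and Proof of Theorem \ref{Sharp}}

In this section $N_k=2^{64^k}$, $\ell_k=\log N_k$, and $\varpi$ is a modulus with $\cI_\varpi(0)=\infty$.

\begin{lemma}\label{Amp}
There are a summable sequence $c_k\geq0$ and integers $K_n\uparrow\infty$, with $c_{K_n+1}=0$, such that
\begin{equation}\label{Mod}
\sum_{k\geq1}c_k\min(1,N_kr)\leq C\varpi(r),\qquad 0<r\leq1,
\end{equation}
and, for $r_n=N_{K_n}^{-2}$,
\begin{equation}\label{Sn}
S_n:=\sum_{k\leq K_n}c_k\ell_k^\theta\geq c\big(n^2+\cI_\varpi(r_n)\big).
\end{equation}
\end{lemma}
\begin{proof}
Put $\varpi_k=\varpi(N_k^{-2})$. Then $\cI_\varpi(N_K^{-2})\leq C+C\sum_{k\leq K}\varpi_k\ell_k^\theta$, so this series diverges. Choose blocks $[K'_n,K_n]$ successively, with
$$
K'_{n+1}\geq K_n+2,\qquad\varpi_{K'_{n+1}}\leq\tfrac12\varpi_{K_n},\qquad\sum_{k=K'_n}^{K_n}\varpi_k\ell_k^\theta\geq n^2+\sum_{k<K'_n}\varpi_k\ell_k^\theta.
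$$
Let $c_k=\varpi_k-\varpi_{k+1}$ for $K'_n\leq k<K_n$, let $c_{K_n}=\varpi_{K_n}$, and let $c_k=0$ outside the blocks. In the $n$th block, $\varpi_k=\sum_{j=k}^{K_n}c_j$. Since $\sum_{k\leq j}\ell_k^\theta\leq2\ell_j^\theta$, this gives \eqref{Sn}.

We also have $\sum_{j\geq k}c_j\leq2\varpi_k$ for every $k$. So the terms of \eqref{Mod} with $N_k^{-2}\leq r$ add up to at most $2\varpi(r)$. For the other terms, concavity gives $c_kN_kr\leq\varpi_kN_kr\leq\varpi(r)/N_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp} for subcritical exponents]
First let $d=1$ and $\sigma=1$. Take $\chi\in C_c^\infty$ equal to one on $[-2,2]$, and set
$$
b(x)=\chi(x)\sum_kc_k\cos(N_ke^x),\qquad\tau=1\wedge\inf\{t:|W_t|+t\|b\|_\infty\geq1\}.
$$
By \eqref{Mod}, $|b(x+h)-b(x)|\leq C\varpi(|h|)$, so $\varpi_\g\leq C\varpi$. For $x\in[0,1]$ and $t\leq\tau$ we have $|X_t(x)|\leq2$.

\emph{Step 1: lengths of intervals.} Let $\Psi$ be the scale function, with $\Psi(0)=0$ and $\Psi'(x)=\exp(-2\int_0^xb)$. Then $\Psi'$ is Lipschitz, bounded and bounded away from zero, and $\dif\Psi(X_t)=\Psi'(X_t)\dif W_t$. For an interval $I\subset[0,1]$ put
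$$
\beta_I(t)=\frac{\int_{X_t(I)}b\Psi'}{\int_{X_t(I)}\Psi'},\qquad G_t(I)=-\int_0^t\beta_I\,\dif W.
$$
The length of $\Psi(X_t(I))$ is its initial value times the stochastic exponential of $2G(I)$. Since $|\beta_I|\leq\|b\|_\infty$,
\begin{equation}\label{Len}
\Big|\log\frac{|X_t(I)|}{|I|}-2G_t(I)\Big|\leq C,\qquad t\leq1.
\end{equation}
Call an event depending on $k$ \emph{negligible} if its probability is $O(N_k^{-n})$ for every $n$, uniformly in the intervals and points involved. By \eqref{Len} and the exponential martingale inequality, outside a negligible event,
\begin{equation}\label{Len2}
N_k^{-1/12}\leq|X_t(I)|/|I|\leq N_k^{1/12},\qquad t\leq1.
\end{equation}

The dyadic subintervals of $[0,1]$ of length $N_k^{-2}$ form generation $k$. Let $I$ be one of them. On $[-2,2]$, the sum $b_{\leq k}$ of the first $k$ terms of $b$ has Lipschitz constant at most $CN_k$. By integration by parts, the integral of $\cos(N_je^x)\Psi'(x)$ over any subinterval of $[-2,2]$ is $O(1/N_j)$. So \eqref{Len2} gives, for $x\in I$ and $t\leq\tau$,
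$$
|\beta_I(t)-b_{\leq k}(X_t(x))|\leq CN_k\cdot N_k^{-3/2}+CN_k^3/N_{k+1}\leq CN_k^{-1/2}.
$$
Apply this to $I$ and to its parent $I^-$ in generation $k-1$, at the left endpoint $x_I$ of $I$. By stopping and the exponential martingale inequality, outside a negligible event,
\begin{equation}\label{Inc}
\sup_{t\leq\tau}|G_t(I)-G_t(I^-)-c_kM_t(x_I)|\leq N_{k-1}^{-1/4},
\end{equation}
where $M_t(x)=-\int_0^t\cos(N_ke^{X_s(x)})\dif W_s$.

\emph{Step 2: some child expands.} Fix $I^-$ and write $N=N_k$, so that $|I^-|=N^{-1/32}$. The points $x_i=x_{I^-}+iN^{-1/4}$, $0\leq i<N^{1/8}$, are left endpoints of children of $I^-$. Put $M^i=M(x_i)$. Let
$$
\Theta=N\big(e^{X(x_i)}\pm e^{X(x_j)}\big),
$$
with the minus sign allowed only if $i\neq j$. Up to time $\tau$ we have $\dif\Theta=\Theta\,\dif W+O(N)\dif t$. By \eqref{Len2}, $|\Theta|\geq cN^{2/3}$ outside a negligible event. It\^o's formula gives
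$$
\dif\Big(\frac{-2\cos\Theta}{\Theta^2}\Big)=\cos\Theta\,\dif t+O\big(|\Theta|^{-1}+N\Theta^{-2}\big)\dif t+O(|\Theta|^{-1})\dif W.
$$
Hence $\sup_{t\leq\tau}|\int_0^t\cos\Theta\,\dif s|\leq CN^{-1/3}$ outside a negligible event. Let
$$
\tau'=\tau\wedge\inf\Big\{t:\max_{i,j}\big|\langle M^i,M^j\rangle_t-\tfrac t2\delta_{ij}\big|\geq N^{-1/4}\Big\}.
$$
By the product formula for cosines, the event $\{\tau'<\tau\}$ is negligible.

Take $\gamma=\frac14\sqrt{\log N}$, and let $Z_t$ be the average over $i$ of $\exp(\gamma M^i_t-\frac12\gamma^2\langle M^i\rangle_t)$. The product of two such exponentials is the stochastic exponential of $\gamma(M^i+M^j)$ times $\exp(\gamma^2\langle M^i,M^j\rangle)$. Therefore
$$
\mE(Z_{\tau'}-1)^2\leq N^{-1/8}e^{\gamma^2}+e^{\gamma^2N^{-1/4}}-1\leq CN^{-1/16}.
$$
By Doob's inequality, with probability at least $1-CN^{-1/16}$ we have $\tau'=\tau$ and $\inf_{t\leq\tau}Z_t\geq1/2$. On this event,
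\begin{equation}\label{Max}
\max_iM^i_t\geq\frac t{16}\sqrt{\ell_k}-1\qquad\text{for all }t\leq\tau.
\end{equation}

\emph{Step 3: nested intervals.} There are only $N_k^{1/32}$ parents. By the Borel--Cantelli lemma, a.s. \eqref{Inc} and \eqref{Max} hold for all intervals of all large generations. Given $t\leq\tau$, choose at each step a child realizing \eqref{Max}. By \eqref{Len}, we obtain intervals $I_K$ of length $N_K^{-2}$ with
$$
\log\frac{|X_t(I_K)|}{|I_K|}\geq\frac t8\sum_{k\leq K}c_k\sqrt{\ell_k}-C(\omega).
$$
Taking $K=K_n$ and using \eqref{Sn} proves \eqref{Low}.

\emph{Step 4: the other cases.} Let $\tilde\chi\in C_c^\infty(\mR^d;[0,1])$ equal one on a large ball, and define $\tau$ using the $d$-dimensional $W$. For $d\geq2$ use $\sigma=\mI$ and the drift $\tilde\chi(x)b(x_1)e_1$. Up to time $\tau$, the first coordinate of the flow started on $[0,1]e_1$ is the flow just studied.

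For an example without drift, let $\Sigma=\Psi'\circ\Psi^{-1}$, so that $\Sigma'=-2b\circ\Psi^{-1}$, and take
$$
\sigma(x)=\operatorname{diag}\big(1+\tilde\chi(x)(\Sigma(x_1)-1),1,\dots,1\big).
$$
This matrix satisfies {\bf (H1)}, and $\nabla\sigma$ has compact support and modulus of continuity at most $C\varpi$. Up to time $\tau$, the first coordinate of the flow started on $\Psi([0,1])e_1$ is $\Psi\circ X_t\circ\Psi^{-1}$. Since $\Psi$ is bi-Lipschitz, \eqref{Low} holds with $r_n$ replaced by $cr_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp} for critical exponents]
We modulate a self-similar drift; such drifts are used for a different purpose in \cite{LZ}. Let $\psi(x)=x\chi(x)$, with $0\leq\chi\in C_c^\infty(\mR^d)$ and $\chi\not\equiv0$. Gaussian integration by parts gives
$$
\kappa:=\mE\Div\psi(W_1)=\mE\big[|W_1|^2\chi(W_1)\big]>0.
$$
Take $\sigma=\mI$, $\tau=1$ and
$$
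b_t(x)=\frac{\eps(t)}{\sqrt t}\,\psi\Big(\frac x{\sqrt t}\Big),\qquad\eps(t)=\sum_{k\geq1}c_k\ell_k^{-1/q}1_{(1/N_k,\,1/N_{k-1}]}(t).
$$
Since $d/p+2/q=1$, we have $\|b_t\|_p^q=C\eps(t)^q/t$. So the $k$th term of $b$ has $\mL^q_p$-norm at most $Cc_k$, and its gradient has norm at most $Cc_kN_k^{1/2}$. By \eqref{Mod}, {\bf (H2)} holds and $\varpi_\g\leq C\varpi$.

Let $N=N_{K_n}$ and $r=r_n=N^{-2}$. Then $\int_{1/N}^1\eps(s)s^{-1}\dif s=\frac{63}{64}S_n$. The drift vanishes for $t\in(N^{-64},N^{-1}]$, so
$$
|X_{1/N}(x)-x-W_{1/N}|\leq CN^{-32}.
$$
By Brouwer's theorem, for large $n$ the set $X_{1/N}(B_r)$ contains the ball $B^*$ of radius $r/2$ centred at $W_{1/N}$.

Let $\Phi_t$ be the smooth flow from time $1/N$ to time $t$. For $y\in B^*$ and $s\geq1/N$,
$$
|\Phi_s(y)-W_s|\leq s^2+C\int_0^s\eps(u)u^{-1/2}\dif u.
$$
The right side is independent of $n$ and is $o(\sqrt s)$ as $s\to0$. By Liouville's formula, for each $t\in(0,1]$ and uniformly in $y\in B^*$,
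$$
\log\det\nabla\Phi_t(y)=\int_{1/N}^t\frac{\eps(s)}s\Div\psi\Big(\frac{\Phi_s(y)}{\sqrt s}\Big)\dif s=U_n+o(S_n),
$$
where $U_n=\int_{1/N}^1\eps(s)s^{-1}\Div\psi(W_s/\sqrt s)\dif s$, and the error has a deterministic bound.

We have $\mE U_n=\frac{63}{64}\kappa S_n$. Since $\Div\psi$ is bounded and Lipschitz, its values at $W_s/\sqrt s$ and $W_u/\sqrt u$ have covariance $O(\sqrt{s/u})$ for $s\leq u$. Hence
$$
\operatorname{Var}U_n\leq C\int_{1/N}^1\eps(s)^2s^{-1}\dif s\leq CS_n.
$$
Since $\sum_nS_n^{-1}<\infty$, Chebyshev's inequality and the Borel--Cantelli lemma give $U_n/S_n\to\frac{63}{64}\kappa$ a.s. So a.s., for every $t\in(0,1]$ and all large $n$, the set $X_t(B_r)$ has volume at least $cr^de^{\kappa S_n/2}$. Thus there are $x,y\in B_r$ with
$$
|X_t(x)-X_t(y)|\geq cr\,e^{\kappa S_n/(2d)}.
$$
Take a point $w$ with $|w|=2r$. Both $|x-w|$ and $|y-w|$ lie in $[r,3r]$, and one of the pairs $(x,w)$, $(y,w)$ satisfies the last bound with $c/2$ in place of $c$. By \eqref{Sn}, this proves \eqref{Low}.
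\end{proof}

\section{Appendix}

Throughout, $0\leq S<S'\leq T$. The first result is Krylov's estimate for semimartingales; see \cite[Lemma 5.1]{Kr1} or \cite[Lemma 3.1]{GM}.

\begin{lemma}\label{A1}
Let $\tau\in[S,T]$ be a stopping time, and let $\dif X_t=\beta_t\dif t+\varsigma_t\dif W_t$ on $[S,\tau]$, where $\delta\mI\leq\varsigma\varsigma^*\leq\delta^{-1}\mI$ and $\int_S^\tau|\beta_t|\dif t\leq R$. Then
$$
\mE\int_S^\tau|f_t(X_t)|\dif t\leq C(d,\delta,T,R)\|f\|_{\mL^{d+1}_{d+1}}.
$$
\end{lemma}

\begin{theorem}\label{A2}
Let $a$ be symmetric, with $\delta\mI\leq a\leq\delta^{-1}\mI$ and $|a_t(x)-a_t(y)|\leq\varphi(t)|x-y|^{2/m}$ for some $\varphi\in L^m(0,T)$. Let $p_1,q_1\in(1,\infty)$. For $f\in\mL^{q_1}_{p_1}(S,S')$, the problem
$$
\p_tu+\tfrac12a^{ij}\p_i\p_ju=-f,\qquad u(S')=0,
$$
has a unique solution in $\cH^{2,q_1}_{p_1}(S,S')$. Its norm is at most $C\|f\|_{\mL^{q_1}_{p_1}}$, with $C=C(d,\delta,p_1,q_1,m,\varphi,T)$. If $f$ belongs to two such spaces, the two solutions coincide.
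\end{theorem}

Indeed, the mean oscillation of $a$ in $x$ over a cylinder $[t,t+r^2]\times B_r(x)$ is at most $C(\int_t^{t+r^2}\varphi^m)^{1/m}$, which tends to zero uniformly as $r\to0$. So the theorem is a case of \cite[Theorem 6.3]{DK}, in the form stated in \cite[Theorem 3.2]{Kr3}. The last assertion follows from the method of continuity in the intersection of the two spaces.

\begin{lemma}\label{A3}
Let $p_1,q_1\in(1,\infty)$, and let $u\in\cH^{2,q_1}_{p_1}(S,S')$ have norm one, with $u(S')=0$. The following bounds hold with constants independent of $S$ and $S'$.
\begin{enumerate}[(a)]
\item If $d/p_1+2/q_1<2$, then $u$ is continuous and $\|u\|_\infty\leq C$.
\item If $\alpha=1-d/p_1-2/q_1>0$, then $\sup_t\|\nabla u(t)\|_{C^\alpha}\leq C$.
\item If $p_1<p$ and $q_1<m$, then $\|b\cdot\nabla u\|_{\mL^{q_1}_{p_1}(S,S')}\leq C\|b\|_{\mL^m_p(S,S')}$.
\end{enumerate}
\end{lemma}
\begin{proof}
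Put $F(s)=\|(\p_s+\Delta)u(s)\|_{p_1}$ and use Duhamel's formula. Then $\|u(t)\|_\infty$ and $\|\nabla u(t)\|_\infty$ are bounded by integrals of $F(s)$ against $C(s-t)^{-d/(2p_1)}$ and $C(s-t)^{-1/2-d/(2p_1)}$, respectively. For an increment of $\nabla u$ of step $h$, the second kernel gains the factor $\min(1,|h|/\sqrt{s-t})$. H\"older's inequality gives (a) and (b). For (c), let $1/p_2=1/p_1-1/p$. Then
$$
\|\nabla u(t)\|_{p_2}\leq C\int_t^{S'}(s-t)^{1/m-1}F(s)\dif s,
$$
and we apply the Hardy--Littlewood--Sobolev and H\"older inequalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFGM} L. Beck, F. Flandoli, M. Gubinelli and M. Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness. Electron. J. Probab. 24 (2019).

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations. Ann. Probab. 41 (2013).

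\bibitem{Ch} A. S. Cherny, On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. Theory Probab. Appl. 46 (2002).

\bibitem{DK} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights. Trans. Amer. Math. Soc. 370 (2018).

\bibitem{EL} K. D. Elworthy and X.-M. Li, Formulae for the derivatives of heat semigroups. J. Funct. Anal. 125 (1994).

\bibitem{FF} E. Fedrizzi and F. Flandoli, H\"older flow and differentiability for SDEs with nonregular drift. Stoch. Anal. Appl. 31 (2013).

\bibitem{FGP} F. Flandoli, M. Gubinelli and E. Priola, Flow of diffeomorphisms for SDEs with unbounded H\"older continuous drift. arXiv:0907.3668.

\bibitem{GG} L. Galeati and M. Gerencs\'er, Solution theory of fractional SDEs in complete subcritical regimes. Forum Math. Sigma 13 (2025).

\bibitem{GM} I. Gy\"ongy and T. Mart\'inez, On stochastic differential equations with locally unbounded drift. Czechoslovak Math. J. 51 (2001).

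\bibitem{Ka} J.-P. Kahane, Some Random Series of Functions, 2nd ed. Cambridge Univ. Press, 1985.

\bibitem{Kr1} N. V. Krylov, On estimates of the maximum of a solution of a parabolic equation and estimates of the distribution of a semimartingale. Mat. Sb. 130 (1986).

\bibitem{Kr2} N. V. Krylov, On strong solutions of time inhomogeneous It\^o's equations with Morrey diffusion gradient and drift. A supercritical case. arXiv:2211.03719.

\bibitem{Kr3} N. V. Krylov, On weak and strong solutions of time inhomogeneous It\^o's equations with VMO diffusion and Morrey drift. arXiv:2303.11238.

\bibitem{KR} N. V. Krylov and M. R\"ockner, Strong solutions of stochastic equations with singular time dependent drift. Probab. Theory Related Fields 131 (2005).

\bibitem{Ku} H. Kunita, Stochastic Flows and Stochastic Differential Equations. Cambridge Univ. Press, 1990.

\bibitem{La} K. Larsen, Strict SDE comparison for cusp coefficients and counterexamples. arXiv:2609.19389.

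\bibitem{LZ} D. Luo and G. Zhao, Strong solvability and its failure for critical SDEs. arXiv:2610.41128.

\bibitem{MP} M. B. Marcus and G. Pisier, Random Fourier Series with Applications to Harmonic Analysis. Princeton Univ. Press, 1981.

\bibitem{MNP} S.-E. A. Mohammed, T. Nilssen and F. Proske, Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation. Ann. Probab. 43 (2015).

\bibitem{RZ} M. R\"ockner and G. Zhao, SDEs with critical time dependent drifts: strong solutions. arXiv:2103.05803.

\bibitem{Sc} M. Scheutzow, Chaining techniques and their application to stochastic flows. arXiv:0804.1263.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, Multidimensional Diffusion Processes. Springer, 1979.

\bibitem{WLW} J. Wei, G. Lv and W. Wang, Stochastic transport equation with bounded and Dini continuous drift. arXiv:2105.08465.

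\bibitem{XXZZ} P. Xia, L. Xie, X. Zhang and G. Zhao, $L^q(L^p)$-theory of stochastic differential equations. Stochastic Process. Appl. 130 (2020).

\bibitem{Zh} X. Zhang, Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients. Electron. J. Probab. 16 (2011), 1096--1116.

\bibitem{Zh2} X. Zhang, Stochastic differential equations with Sobolev diffusion and singular drift and applications. Ann. Appl. Probab. 26 (2016).

\end{thebibliography}

\end{document}
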